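\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}

\title{A short proof that compacted binary trees\\ admit a stretched exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elvey Price, Fang, and Wallner proved that there are
\[
\Theta\left(n!\,4^n e^{3a_1n^{1/3}}n^{3/4}\right)
\]
compacted binary trees of size $n$, where $a_1$ is the largest root of the Airy function, and that relaxed binary trees obey the same estimate with $n$ in place of $n^{3/4}$. We give a short proof of both results that can be checked by hand. The two families are described by one recurrence with positive coefficients, and we estimate a single Airy-weighted sum of its terms. This takes a monotonicity property, one Taylor expansion, and the ballot numbers. The same argument counts minimal automata of finite binary languages.
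\end{abstract}

\section{Introduction}
\label{sec:intro}

Storing each distinct subtree of a binary tree only once turns the tree into a directed acyclic graph, called a compacted binary tree. Flajolet, Sipala, and Steyaert~\cite{FSS} analyzed how much space this saves. Genitrini, Gittenberger, Kauers, and Wallner~\cite{GGKW} counted compacted trees of bounded right height by their own size, together with the larger class of relaxed trees, in which repeated subtrees are tolerated. Elvey Price, Fang, and Wallner then removed the height restriction. The purpose of this article is to give a simpler proof of their result.

\begin{theo}[{\cite[Theorem~1.1]{EFW}}]
\label{theo:main}
As $n\to\infty$, the numbers $c_n$ of compacted and $r_n$ of relaxed binary trees of size $n$ satisfy
\[
c_n=\Theta\left(n!\,4^ne^{3a_1n^{1/3}}n^{3/4}\right)
\qquad\text{and}\qquad
r_n=\Theta\left(n!\,4^ne^{3a_1n^{1/3}}n\right),
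\]
where $a_1\approx-2.338$ is the largest root of the Airy function $\Ai$.
\end{theo}

The proof in~\cite{EFW} bounds each term of a two-parameter recurrence by explicit sequences. It needs four inequalities, verified range by range with computer algebra and Newton polygons, and a further argument to discard paths that climb too high. The recurrence for compacted trees has a negative coefficient, so it must first be enclosed between two others. This method has since been applied to minimal automata~\cite{EFWdfa}, tree-child networks~\cite{FYZ}, and relaxed $k$-ary trees~\cite{GW}. For tree-child networks, finer asymptotics were recently obtained by Maci\'a and Stufler~\cite{MS} from convergence to an Airy semigroup, and by Pons Viver~\cite{PV} from an exact integral formula. Airy asymptotics for walks penalized by their area are also known in probability theory; see~\cite{ISV}, and \cite{MZ,Mallein} for time-dependent versions.

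We do not estimate the terms of the recurrence one by one. We multiply them by an Airy function and add them up. From one step to the next, this sum is multiplied by an explicit factor, up to a boundary term and an error. A monotonicity property bounds the whole error in terms of the value at the boundary. After a tiny shift of the Airy function, the boundary term outweighs the error, and its sign is that of the shift. The two directions of shift give the two bounds. No ranges have to be distinguished and no paths have to be discarded. Moreover, we read a tree one internal node at a time, which keeps all coefficients positive and lets us treat compacted and relaxed trees together.

Several ingredients have earlier sources. The postorder encoding is that of~\cite{EFW}, see also Callan~\cite{Callan}, and the local test for compactedness comes from~\cite{GGKW}. The Airy profile with a quadratic correction and the summable perturbation of the growth rate are ideas of~\cite{EFW}. Our Lemma~\ref{lem:mono} is a relative of their Lemma~4.5, which serves there to discard high paths. Displacing an absorbing boundary and testing against approximate solutions of the adjoint equation are familiar devices for the Fisher--KPP equation~\cite{NRR,MRR}, and adjoint weights are used in~\cite{MS} to identify a leading constant. None of these results is assumed here: we only quote the cycle lemma and classical properties of $\Ai$.

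\paragraph{Plan of the article.}
Section~\ref{sec:rec} defines the trees and derives the recurrence. Section~\ref{sec:heur} motivates the choice of weights, and Section~\ref{sec:proof} proves Theorem~\ref{theo:main}. Section~\ref{sec:automata} is an application to automata.

\section{A common recurrence relation}
\label{sec:rec}

\begin{definition}
Take a plane binary tree with $n$ internal nodes, the \emph{spine}. Give its left-most leaf the number $0$, and number its internal nodes $1,\dots,n$ in postorder. A \emph{relaxed tree} of size $n$ is obtained by replacing every other leaf by a \emph{pointer} to a numbered node that comes before this leaf in postorder.
\end{definition}

Identifying pointers with their targets, each node $m\ge1$ has an ordered pair of children in $\{0,\dots,m-1\}$. Let $B(0)$ be a single leaf, and let $B(m)$ be the binary tree with left and right subtrees $B(s)$ and $B(t)$, where $(s,t)$ is the pair of children of $m$.

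\begin{definition}
A relaxed tree is \emph{compacted} if the plane trees $B(0),\dots,B(n)$ are distinct.
\end{definition}

\subsection{Relaxed and compacted trees as weighted paths}

Let $\mathcal K_n$ be the set of sequences $(k_1,\dots,k_n)$ of non-negative integers whose \emph{heights}
\[
j_0=1,\qquad j_m=j_{m-1}+k_m-1
\]
are all positive and end with $j_n=1$. We write $[\,\cdot\,]$ for the indicator of a condition. Given numbers $\theta_m\in[0,1]$, put
\[
Z_n=\sum_{(k_1,\dots,k_n)\in\mathcal K_n}\ \prod_{m=1}^n m^{k_m}\bigl(1-\theta_m[k_m\ge2]\bigr).
\]

\begin{prop}
\label{prop:count}
We have $Z_n=r_n$ for $\theta_m=0$, and $Z_n=c_n$ for $\theta_m=(m-1)/m^2$.
\end{prop}

\begin{proof}
Traverse the spine in postorder, and let the $m$-th \emph{block} consist of the $k_m$ pointers met between the nodes $m-1$ and $m$. Each leaf starts a new subtree and each internal node joins the last two subtrees, so $j_m$ subtrees are present just after node $m$. This is the usual postfix code of a binary tree, a bijection from spines to $\mathcal K_n$. A pointer in block $m$ has the $m$ possible targets $0,\dots,m-1$, which gives $r_n$.

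A relaxed tree is compacted if and only if its internal nodes have distinct pairs of children. The condition is clearly necessary. Conversely, suppose that $B(s)=B(t)$ with $s<t$ and $t$ minimal. Then $s$ and $t$ are internal. Their left children are smaller than $t$ and have the same image under $B$, so they coincide, and so do their right children.

Now choose the targets block by block. The children of $m$ are determined by the first $m$ blocks. Assume that the nodes $1,\dots,m-1$ have distinct pairs. If $k_m\le1$, then $m-1$ is a child of $m$. As it is not a child of any earlier node, the pair of $m$ is new. If $k_m\ge2$, the children of $m$ are the targets of the last two pointers of the block, and exactly $m-1$ of the $m^2$ possible pairs are already taken. This gives $c_n$.
\end{proof}

\subsection{Normalization}

Set
\[
p_m(k)=2^{-k-1}\bigl(1-\theta_m[k\ge2]\bigr),\qquad q_m=\frac m{m+1},
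\]
and define $w_m(j)$ for $m\ge0$ and $j\ge1$ by $w_0(j)=[j=1]$ and
\begin{equation}
\label{eq:rec}
w_m(j)=q_m^{\,j}\sum_{i=1}^{j+1}p_m(j+1-i)\,w_{m-1}(i).
\end{equation}
Then $w_n(1)$ is the sum over $\mathcal K_n$ of $\prod_m p_m(k_m)q_m^{j_m}$; in particular, $w_n(1)>0$. On $\mathcal K_n$ we have
\[
\prod_{m=1}^n2^{-k_m-1}=4^{-n}
\qquad\text{and}\qquad
\prod_{m=1}^nq_m^{j_m}=\frac1{n+1}\prod_{m=1}^nm^{j_m-j_{m-1}}=\frac1{(n+1)!}\prod_{m=1}^nm^{k_m}.
\]
Hence
\begin{equation}
\label{eq:Z}
Z_n=(n+1)!\,4^n\,w_n(1).
\end{equation}
Theorem~\ref{theo:main} therefore consists of the cases $\kappa=1$ and $\kappa=0$ of the next statement.

\begin{theo}
\label{theo:w}
If $\theta_m\in[0,1]$ and $\theta_m=\kappa/m+O(m^{-2})$, then
$w_n(1)=\Theta\bigl(e^{3a_1n^{1/3}}n^{-\kappa/4}\bigr)$.
\end{theo}

\section{Heuristic analysis}
\label{sec:heur}

This section is motivation only, and the proof does not depend on it. As $q_m^j\approx1-j/m$, the recurrence~\eqref{eq:rec} describes a nearly centered walk of variance about $2$ that dies at rate $j/m$ at height $j$ and is absorbed at $0$. Put $\eps=m^{-1/3}$ and $x=\eps j$. One step of the walk changes a smooth test function $f(x)$ by about $\eps^2(f''-xf)$, which equals $\eps^2\alpha f$ for $f(x)=\Ai(\alpha+x)$. So the sum $\sum_j\Ai(\alpha+\eps j)w_m(j)$ should be multiplied by about $1+\alpha m^{-2/3}$ at each step, apart from a loss at the boundary proportional to $\Ai(\alpha)$. The loss vanishes for $\alpha=a_1$, and the product of these factors produces $e^{3a_1n^{1/3}}$.

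The power of $n$ is decided at the next order, $\eps^3=1/m$. Unwanted multiples of $f'$ appear there, and a factor $e^{\eps P(x)}$ with $P$ quadratic cancels them. The remaining error behaves like a boundary loss of size $m^{-2/3}$ and unknown sign. We therefore take $\alpha=a_1\pm m^{-1/2}$. This shift is large enough to dominate the error, while its effect $\pm m^{-7/6}$ on the growth factor is summable.

\section{Proof of the stretched exponential}
\label{sec:proof}

We use the following classical facts~\cite[Chapter~9]{DLMF}. The Airy function satisfies $\Ai''(z)=z\Ai(z)$, it is positive on $(a_1,\infty)$, and $\Ai'(a_1)>0$. As $z\to+\infty$, both $\Ai(z)$ and $-\Ai'(z)$ are of the form $\exp\bigl(-(\frac23+o(1))z^{3/2}\bigr)$. By the differential equation, all derivatives of $\Ai$ then decay faster than any exponential. Implied constants may depend on the sequence $(\theta_m)$, but on nothing else.

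The first lemma controls all of $w_m$ by its value at the boundary.

\begin{lemma}
\label{lem:mono}
For each $m\ge0$, the ratio $w_m(j)/(j+1)$ is non-increasing in $j\ge1$. Consequently, for all $\eps>0$,
\begin{equation}
\label{eq:mass}
\sum_{j\ge1}e^{-\eps j}w_m(j)\le\eps^{-2}w_m(1).
\end{equation}
\end{lemma}

\begin{proof}
The claim is clear for $m=0$. Suppose that $g(j)=w_{m-1}(j)/(j+1)$ is non-increasing. Since $p_m(k)=(1-\theta_m)2^{-k-1}+\theta_m2^{-k-1}[k\le1]$, the recurrence reads
\[
\frac{w_m(j)}{j+1}=q_m^{\,j}\left((1-\theta_m)\,\frac{\sum_{i=1}^{j+1}(i+1)2^i\,g(i)}{(j+1)2^{j+2}}
+\frac{\theta_m}2\,\frac{j+2}{j+1}\,g(j+1)+\frac{\theta_m}4\,g(j)\right).
\]
As $\sum_{i=1}^{j+1}(i+1)2^i=(j+1)2^{j+2}$, the large fraction is a running weighted average of $g$, so it is non-increasing in $j$. The other two terms and the factor $q_m^j$ are non-increasing too, and all are non-negative. This completes the induction. In particular $w_m(j)\le j\,w_m(1)$, and~\eqref{eq:mass} follows from $\sum_j je^{-\eps j}=(2\sinh(\eps/2))^{-2}\le\eps^{-2}$.
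\end{proof}

We now define the weights. Let $\beta=\frac23-\frac\kappa4$ and $P(x)=-\frac16x^2-\frac12a_1x$. For either choice of sign, and for $m\ge1$ and $j\ge0$, put
\begin{gather*}
\alpha_m^\pm=a_1\pm m^{-1/2},\qquad
\lambda_m^\pm=1+\frac{\alpha_m^\pm}{m^{2/3}}+\frac\beta m,\\
F_m^\pm(j)=\Ai\bigl(\alpha_m^\pm+jm^{-1/3}\bigr)\exp\bigl(m^{-1/3}P(jm^{-1/3})\bigr).
\end{gather*}
For $m\ge2$ and $j\ge1$ we have $jm^{-1/3}>m^{-1/2}$, so $F_m^\pm(j)>0$. We drop the superscript in statements that hold for both signs.

\begin{lemma}
\label{lem:taylor}
Uniformly for $m\ge2$ and $i\ge1$,
\begin{equation}
\label{eq:adjoint}
\sum_{k\ge0}p_m(k)\,q_m^{\,i+k-1}F_m(i+k-1)=\lambda_mF_{m-1}(i)+O\bigl(m^{-4/3}e^{-im^{-1/3}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $\eps=m^{-1/3}$, $\alpha=\alpha_m$, $x=\eps i$, and
\[
f(y)=\Ai(\alpha+y)\,e^{\eps P(y)},
\]
so that $F_m(j)=f(\eps j)$. Since $P$ is bounded above, the product of any fixed polynomial in $y$ with $f$, or with any fixed partial derivative of $f$ in $y,\alpha,\eps$, is $O(e^{-y})$. This holds uniformly for $y\ge0$, $|\alpha-a_1|\le1$ and $0\le\eps\le1$, and it bounds all remainders below. We write $\simeq$ for equality up to $O(\eps^4e^{-x})$. Functions without an argument are evaluated at $x$.

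\emph{The left-hand side.} For integers $j\ge0$ we have $q_m^j=(1+\eps^3)^{-j}=1-\eps^3j+O(\eps^6j^2)$. With $y=\eps j$, this gives
\[
q_m^jF_m(j)=G(y)+O(\eps^4e^{-y}),\qquad\text{where } G(y)=(1-\eps^2y)f(y).
\]
The points that occur in the sum are $y=x+\eps(k-1)\ge x-\eps\ge0$. Expand $G$ around $x$ to third order, with remainder $O(\eps^4(k-1)^4e^{-x})$. Under the probability weights $2^{-k-1}$, the first three moments of $k-1$ are $0$, $2$, $6$, and the fourth is finite. Hence
\[
\sum_{k\ge0}2^{-k-1}G\bigl(x+\eps(k-1)\bigr)\simeq G+\eps^2G''+\eps^3G'''\simeq f+\eps^2(f''-xf)+\eps^3f'''.
\]
As $\theta_m=\kappa\eps^3+O(\eps^6)$ and $\sum_{k\ge2}2^{-k-1}=\frac14$, the part of $p_m(k)$ that contains $\theta_m$ contributes $\simeq-\frac\kappa4\eps^3f$. Next, the Airy equation gives
\[
f''=(\alpha+x)f+\eps\,(2P'f'+P''f)-\eps^2P'^2f,
\]
and differentiating yields $f'''=f+(\alpha+x)f'+O(\eps e^{-x})$. The left-hand side of~\eqref{eq:adjoint} is therefore
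\[
\simeq(1+\alpha\eps^2)f+\eps^3\Bigl(\bigl(1+P''-\tfrac\kappa4\bigr)f+(2P'+\alpha+x)f'\Bigr)
\simeq\lambda_mf+\tfrac13\eps^3xf',
\]
because $P''=-\frac13$, $2P'=-\frac23x-a_1$, and $|\alpha-a_1|=\eps^{3/2}$.

\emph{The right-hand side.} Replacing $m$ by $m-1$ changes the parameters $\alpha$ and $\eps$ of $f$ by $O(\eps^4)$. It moves the argument from $x$ to $x(1-\eps^3)^{-1/3}=x\bigl(1+\frac13\eps^3+O(\eps^6)\bigr)\ge x$. Thus $F_{m-1}(i)\simeq f+\frac13\eps^3xf'$. Since $\lambda_m=1+O(\eps^2)$, we get $\lambda_mF_{m-1}(i)\simeq\lambda_mf+\frac13\eps^3xf'$ as well.
\end{proof}

Together, the two lemmas control the growth of the weighted sums
\[
M_m^\pm=\sum_{j\ge1}F_m^\pm(j)\,w_m(j).
\]

\begin{prop}
\label{prop:M}
Let $h_n=e^{3a_1n^{1/3}}n^\beta$. Then $M_n^+=O(h_n)$ and $M_n^-=\Omega(h_n)$.
\end{prop}

\begin{proof}
Multiply~\eqref{eq:adjoint} by $w_{m-1}(i)$ and sum over $i\ge1$. By~\eqref{eq:rec}, the terms on the left with $i+k-1\ge1$ add up to $M_m$. The only other term has $i=1$ and $k=0$, and it equals $\frac12\Ai(\alpha_m)w_{m-1}(1)$. By~\eqref{eq:mass} with $\eps=m^{-1/3}$, the errors on the right add up to $O(m^{-2/3})\,w_{m-1}(1)$. Hence
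\[
M_m=\lambda_mM_{m-1}-\Bigl(\tfrac12\Ai(\alpha_m)+O(m^{-2/3})\Bigr)w_{m-1}(1).
\]
Now $\Ai(\alpha_m^\pm)\sim\pm\Ai'(a_1)\,m^{-1/2}$, which dominates $m^{-2/3}$. So there is an $m_0\ge2$ such that, for all $m>m_0$, we have $\lambda_m^\pm>0$ and
\[
M_m^+\le\lambda_m^+M_{m-1}^+,\qquad M_m^-\ge\lambda_m^-M_{m-1}^-.
\]
The starting values $M_{m_0}^\pm$ are positive and finite. Finally, $\log\lambda_m^\pm=a_1m^{-2/3}+\beta m^{-1}+O(m^{-7/6})$, so that $\prod_{m=m_0+1}^n\lambda_m^\pm=\Theta(h_n)$.
\end{proof}

It remains to pass from these sums to $w_n(1)$. Theorem~\ref{theo:w} asserts that $w_n(1)=\Theta(n^{-2/3}h_n)$.

\subsection{Lower bound}

We have $F_n^-(j)=O(e^{-jn^{-1/3}})$, so~\eqref{eq:mass} gives $M_n^-=O(n^{2/3}w_n(1))$. By Proposition~\ref{prop:M},
\[
w_n(1)=\Omega(n^{-2/3}h_n).
\]

\subsection{Upper bound}

Let $n$ be large, and put $L=\lceil n^{2/3}\rceil$ and $m=n-L$. In the last $L$ steps of the recurrence we bound $q_\ell$ by $1$ and $p_\ell(k)$ by $2^{-k-1}$. This gives
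\[
w_n(1)\le\sum_{j=1}^{L+1}b(j)\,w_m(j),
\]
where $b(j)$ is the total weight of the paths of $L$ steps from height $j$ to height $1$ that stay positive, a step $k-1$ having weight $2^{-k-1}$. We will compare $b(j)$ with $F_m^+(j)$.

Each such path has weight $2^{-(2L+1-j)}$. Appending a step $-1$ turns it into a path that first reaches $0$ at time $L+1$. By the cycle lemma~\cite[Section~5.3]{Stanley}, these form a fraction $j/(L+1)$ of the $\binom{2L+1-j}{L}$ sequences of $L+1$ integers $\ge-1$ with sum $-j$. Thus
\[
b(j)=\frac j{L+1}\,t_j,\qquad t_j=\binom{2L+1-j}{L}2^{-(2L+1-j)}.
\]
Here $t_1=\binom{2L}L4^{-L}\le L^{-1/2}$ and $t_{j+1}/t_j=1-\frac{j-1}{2L+1-j}\le e^{-(j-1)/(2L)}$. It follows that $t_j=O(L^{-1/2}e^{-j^2/(4L)})$ for $1\le j\le L+1$. Writing $x=jm^{-1/3}$ and using $m^{2/3}\le L\le2m^{2/3}$, we obtain
\[
b(j)=O\bigl(m^{-2/3}\,xe^{-x^2/8}\bigr).
\]

On the other hand, $\Ai(a_1+z)=\Omega(ze^{-z^2/48})$ uniformly for $z>0$, since $\Ai$ has a simple root at $a_1$, is positive beyond it, and decays more slowly than any Gaussian. We apply this to $z=x+m^{-1/2}\in[x,2x]$. As $m^{-1/3}P(x)\ge-x^2/24$ for $m\ge64$, we find
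\[
F_m^+(j)=\Omega\bigl(xe^{-x^2/12-x^2/24}\bigr)=\Omega\bigl(xe^{-x^2/8}\bigr).
\]
Hence $b(j)=O(m^{-2/3}F_m^+(j))$ uniformly in $j$, and Proposition~\ref{prop:M} gives
\[
w_n(1)=O(m^{-2/3}M_m^+)=O(m^{-2/3}h_m)=O(n^{-2/3}h_n).
\]
The last step uses $m\sim n$ and $n^{1/3}-m^{1/3}=O(1)$. This completes the proof of Theorem~\ref{theo:w}, and with it that of Theorem~\ref{theo:main}.\qed

\section{Minimal finite automata}
\label{sec:automata}

A third choice of $\theta_m$ recovers the main result of~\cite{EFWdfa}.

\begin{theo}[\cite{EFWdfa}]
Up to isomorphism, the number of minimal deterministic automata over $\{a,b\}$ that recognize a finite language and have $n$ states besides the sink is
$\Theta\bigl(n!\,8^ne^{3a_1n^{1/3}}n^{7/8}\bigr)$.
\end{theo}

\begin{proof}
These are the automata in which every state is reachable, the only cycles are the loops at a non-final sink, and distinct states accept distinct languages; see~\cite{Liskovets}. A depth-first search that tries $a$ before $b$ identifies the automata having the first two properties with relaxed trees in which each internal node is marked as final or not. The sink is node $0$. By the minimal counterexample argument of Proposition~\ref{prop:count}, the third property holds if and only if the triples (mark, left child, right child) of the $n+1$ states are distinct. The triple of the sink is $(\text{non-final},0,0)$.

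Node $1$ has children $(0,0)$, so it must be final. For $m\ge2$, the triple of $m$ is always new if $k_m\le1$, while for $k_m\ge2$ exactly $m$ of the $2m^2$ possible triples are taken. The number of automata is thus $2^{n-1}Z_n$, with $\theta_1=0$ and $\theta_m=1/(2m)$ for $m\ge2$. Now apply~\eqref{eq:Z} and Theorem~\ref{theo:w} with $\kappa=\frac12$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Callan}
D.~Callan.
A determinant of Stirling cycle numbers counts unlabeled acyclic single-source automata.
\emph{Discrete Math. Theor. Comput. Sci.}, 10(2):77--86, 2008.

\bibitem{EFWdfa}
A.~Elvey Price, W.~Fang, and M.~Wallner.
Asymptotics of minimal deterministic finite automata recognizing a finite binary language.
In \emph{AofA 2020}, LIPIcs 159, Article~11, 2020.

\bibitem{EFW}
A.~Elvey Price, W.~Fang, and M.~Wallner.
Compacted binary trees admit a stretched exponential.
\emph{J. Combin. Theory Ser. A}, 177:105306, 2021. arXiv:1908.11181.

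\bibitem{FSS}
P.~Flajolet, P.~Sipala, and J.-M. Steyaert.
Analytic variations on the common subexpression problem.
In \emph{ICALP 1990}, LNCS 443, pages 220--234, 1990.

\bibitem{FYZ}
M.~Fuchs, G.-R. Yu, and L.~Zhang.
On the asymptotic growth of the number of tree-child networks.
\emph{European J. Combin.}, 93:103278, 2021.

\bibitem{GGKW}
A.~Genitrini, B.~Gittenberger, M.~Kauers, and M.~Wallner.
Asymptotic enumeration of compacted binary trees of bounded right height.
\emph{J. Combin. Theory Ser. A}, 172:105177, 2020.

\bibitem{GW}
M.~Ghosh Dastidar and M.~Wallner.
Asymptotics of relaxed $k$-ary trees.
In \emph{AofA 2024}, LIPIcs 302, Article~15, 2024.

\bibitem{ISV}
D.~Ioffe, S.~Shlosman, and Y.~Velenik.
An invariance principle to Ferrari--Spohn diffusions.
\emph{Comm. Math. Phys.}, 336:905--932, 2015.

\bibitem{Liskovets}
V.~A. Liskovets.
Exact enumeration of acyclic deterministic automata.
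\emph{Discrete Appl. Math.}, 154(3):537--551, 2006.

\bibitem{MS}
V.~J. Maci\'a and B.~Stufler.
Full asymptotic enumeration of tree-child networks via an Airy semigroup.
arXiv:2612.06641, 2026.

\bibitem{MZ}
P.~Maillard and O.~Zeitouni.
Slowdown in branching Brownian motion with inhomogeneous variance.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52(3):1144--1160, 2016.

\bibitem{Mallein}
B.~Mallein.
Maximal displacement of a branching random walk in time-inhomogeneous environment.
\emph{Stochastic Process. Appl.}, 125(10):3958--4019, 2015.

\bibitem{MRR}
L.~Mytnik, J.-M. Roquejoffre, and L.~Ryzhik.
Fisher-KPP equation with small data and the extremal process of branching Brownian motion.
\emph{Adv. Math.}, 396:108106, 2022.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}. \url{https://dlmf.nist.gov}.

\bibitem{NRR}
J.~Nolen, J.-M. Roquejoffre, and L.~Ryzhik.
Convergence to a single wave in the Fisher-KPP equation.
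arXiv:1604.02994, 2016.

\bibitem{PV}
M.~Pons Viver.
Counting tree-child and reticulation visible networks.
arXiv:2611.32460, 2026.

\bibitem{Stanley}
R.~P. Stanley.
\emph{Enumerative Combinatorics, Volume 2}.
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
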